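\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}

\title{Grothendieck spaces with Corson's property ($\CC$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Banach space $X$ is called a Grothendieck space if all weak$^*$-convergent sequences in $X^*$ converge weakly. Using Jensen's principle $\diamondsuit$, we construct an infinite hereditarily separable compact space $K$ such that $C(K)$ is a Grothendieck space whose dual ball has countable tightness in the weak$^*$ topology. Thus a non-reflexive Grothendieck space can have Corson's property ($\CC$), and this property need not imply weak$^*$-convex block compactness of the dual ball. It follows that ZFC does not decide whether every Grothendieck space with property ($\CC$) is reflexive. For $C(K)$-spaces, the Continuum Hypothesis does not decide it either.
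\end{abstract}

\maketitle

\section{Introduction}

One says that a Banach space $X$
\begin{enumerate}
\item[(i)] is a \emph{Grothendieck space} if weak$^*$-convergent sequences in $X^*$ are weakly convergent;
\item[(ii)] has \emph{weak$^*$-convex block compact dual ball} if each bounded sequence in $X^*$ has a convex block subsequence which converges in the weak$^*$ topology;
\item[(iii)] has \emph{Corson's property} ($\CC$) if, for each bounded convex set $C\sub X^*$, the weak$^*$-closure of $C$ is the union of the weak$^*$-closures of its countable subsets (this is Pol's dual form of the property \cite{pol}).
\end{enumerate}
By James' theorem, only reflexive spaces satisfy both (i) and (ii). This explains why a Grothendieck space which is small in one of the usual senses, say separable or weakly compactly generated, must be reflexive; see \cite{gon-kan} for a survey. Mart\'inez-Cervantes and Poveda \cite{mar-pov} showed that (ii) already follows from property ($\EE'$), which requires weak$^*$-sequentially closed bounded convex subsets of $X^*$ to be weak$^*$-closed. With ($\EE$) standing for Efremov's property (see \cite{amr}), the picture is as follows:
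$$
\begin{array}{ccccccc}
\text{weak$^*$-angelic dual} & \Longrightarrow & (\EE) & \Longrightarrow & (\EE') & \Longrightarrow & (\CC)\\
 & & & & \Downarrow & & \\
 & & & & \text{(ii)} & &
\end{array}
$$
The last property in this chain has remained undecided. \emph{Is every Grothendieck space with property $(\CC)$ reflexive? More generally, does $(\CC)$ imply} (ii)? The first question has an affirmative answer under Martin's Axiom and the negation of the Continuum Hypothesis (MA$+\neg$CH), by a theorem of Haydon, Levy and Odell \cite{hlo}. So does the second under the Proper Forcing Axiom, by \cite{mar-pov}. As far as we know, no counterexample to either was available under any axiom.

We show that both answers are negative under $\diamondsuit$. In fact, we construct an infinite hereditarily separable compact space $K$ such that $C(K)$ is a Grothendieck space and $(B_{C(K)^*},w^*)$ has countable tightness (Theorem~\ref{theo:main}). Hence the first question is independent of ZFC. Unlike many constructions of this kind, ours cannot be carried out under CH alone (Corollary~\ref{cor:independence}).

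Three earlier examples are closest to ours. Fedorchuk \cite{fed} used $\diamondsuit$ to obtain an infinite hereditarily separable compact space without non-trivial convergent sequences. Talagrand \cite{tal} used CH to obtain an infinite-dimensional Grothendieck space $C(K)$ with no quotient isomorphic to $\ell_\infty$. Koszmider and Silber \cite{kos-sil} used $\diamondsuit$ to obtain a compact space $K$ which carries a measure of uncountable Maharam type although $B_{C(K)^*}$ has countable tightness. Our space has all these properties at once (see Section~\ref{section:remarks}). In \cite{kos-sil}, tightness is controlled by making all measures singular to a fixed atomless one determined at countable stages. This produces $G_\delta$-points and convergent sequences, so that route is closed to us.

Our strategy is taken from the work of Avil\'es, Mart\'inez-Cervantes and Rodr\'iguez \cite{amr} on Johnson-Lindenstrauss spaces. They run two recursions of length $\omega_1$, adding one set at a time. In one of them the new set is so thin that countably many sequences of functionals, selected earlier, keep their limiting behaviour \cite[Lemma~3.3]{amr}. In the other the new set prevents a given sequence from being weak$^*$-null \cite[Lemma~4.2]{amr}. We make one set do both jobs. This is possible because we preserve cluster points rather than limits, and because we measure thinness by a cluster point of the variations of the sequence to be destroyed. The form of our one-step extension comes from the constructions of Haydon \cite{hay1}, Kunen \cite{kun} and Talagrand \cite{tal}, as presented in \cite{kos-sil}. Protecting closures by means of whole fibres, with the help of $\diamondsuit$, is Fedorchuk's idea \cite{fed}.

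Section~\ref{section:prelim} contains notation and some standard tools. The one-step extension is the subject of Section~\ref{section:step}, and the space is built in Section~\ref{section:space}. In Section~\ref{section:remarks} we discuss the set-theoretic hypothesis and further properties of the example.

\section{Preliminaries}\label{section:prelim}

We work with real scalars. Compact spaces are Hausdorff and, until the end of Section~\ref{section:space}, zero-dimensional. We identify $C(K)^*$ with the Banach lattice $M(K)$ of signed Radon measures on $K$. Its positive cone is $M^+(K)$, and $P(K)$ is the set of probability measures. Closures and cluster points in $M(K)$ refer to the weak$^*$ topology, which on bounded sets is the topology of convergence on each clopen set. Closed sublattices, however, are meant to be norm-closed. A space has \emph{countable tightness} if each point in the closure of a set is in the closure of a countable subset of it.

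Let $\pi:L\to K$ be a continuous surjection of compact spaces. The image of $\tau\in M(L)$ is denoted by $\pi(\tau)$, and $\tau$ is called a \emph{lifting} of $\pi(\tau)$. The \emph{small image} of $P\sub L$ is
$$
\pi^\sharp(P):=\{t\in K:\ \pi^{-1}(t)\sub P\}.
$$
Open sets have open small images, and disjoint sets have disjoint small images. Also, $\pi^\sharp(\pi^{-1}(A))=A$ for $A\sub K$, and $(\pi\circ\rho)^\sharp=\pi^\sharp\circ\rho^\sharp$.

By Kakutani's theorem, a separable closed sublattice of $M(K)$ is lattice isometric to $L_1(m)$ for a finite measure $m$. So the subsequence splitting lemma and the Dunford-Pettis theorem (see \cite[Section~5.2]{alb-kal}) give the following.

\begin{fact}\label{fact:split}
Let $Y$ be a separable closed sublattice of $M(K)$. Each bounded sequence in $Y$ has a subsequence of the form $(u_n+d_n)_{n\in\N}$, where $u_n,d_n\in Y$, the sequence $(u_n)_{n\in\N}$ converges weakly and the $d_n$ are pairwise singular. If the given measures are positive, then $u_n$ and $d_n$ can be taken positive.
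\end{fact}

\begin{lem}\label{lem:nonG}
If $C(K)$ is not a Grothendieck space, then $M(K)$ contains a weak$^*$-null sequence of pairwise singular measures of norm one.
\end{lem}
\begin{proof}
There is a weak$^*$-null sequence with no weakly convergent subsequence. By Fact~\ref{fact:split}, we may suppose that it has the form $(u_n+d_n)_{n\in\N}$. Then $(d_n)_{n\in\N}$ is weak$^*$-convergent and $\liminf_n\|d_n\|>0$. It remains to normalize the differences $d_{2n}-d_{2n+1}$ for large $n$.
\end{proof}

\begin{lem}\label{lem:thin}
Let $d_n\in M(K)$, $n\in\N$, be pairwise singular, let $\lambda\in M^+(K)$ and let $\eta>0$. For all but finitely many $n$ there is an open set $U\sub K$ with $\lambda(U)<\eta$ and $|d_n|(K\setminus U)=0$.
\end{lem}
\begin{proof}
The measures $d_n$ are carried by pairwise disjoint Borel sets $B_n$. Then $\lambda(B_n)\to 0$, and $\lambda$ is outer regular.
\end{proof}

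For $\alpha<\omega_1$, let $\pi_\alpha:2^{\omega_1}\to 2^\alpha$ be the restriction map, and write $m|\alpha:=\pi_\alpha(m)$ for $m\in M(2^{\omega_1})$. Measures on a closed subset of $2^\alpha$ or $2^{\omega_1}$ are regarded as measures on the whole cube. If $s$ is a finite partial function into $\{0,1\}$, then $[s]$ denotes the cylinder consisting of its extensions. A \emph{club} is a closed unbounded subset of $\omega_1$. The principle $\diamondsuit$ asserts that there are sets $T_\alpha\sub\alpha$ such that $\{\alpha<\omega_1: T\cap\alpha=T_\alpha\}$ meets every club, for every $T\sub\omega_1$. It holds in the constructible universe and implies CH.

\begin{lem}\label{lem:guess}
Assume $\diamondsuit$. There are measures $m^\alpha_\xi\in M(2^\alpha)$, for $\omega\le\alpha<\omega_1$ and $\xi<\alpha$, with the following property. For each family $(m_\xi)_{\xi<\omega_1}$ in $M(2^{\omega_1})$, every club contains an infinite $\alpha$ such that $m_\xi|\alpha=m^\alpha_\xi$ for all $\xi<\alpha$.
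\end{lem}
\begin{proof}
For $\alpha\le\omega_1$, let $\Omega_\alpha$ be the set of triples $(\xi,s,q)$, where $\xi<\alpha$, $s$ is a finite partial function from $\alpha$ to $\{0,1\}$, and $q\in\mathbb{Q}$. A family $(m_\xi)_{\xi<\alpha}$ in $M(2^\alpha)$ is determined by its \emph{code} $\{(\xi,s,q)\in\Omega_\alpha: m_\xi([s])>q\}$. A fixed bijection from $\Omega_{\omega_1}$ onto $\omega_1$ maps $\Omega_\alpha$ onto $\alpha$ for all $\alpha$ in a club. Hence $\diamondsuit$ provides sets $S_\alpha\sub\Omega_\alpha$ such that $\{\alpha: S\cap\Omega_\alpha=S_\alpha\}$ meets every club, for every $S\sub\Omega_{\omega_1}$. Let $(m^\alpha_\xi)_{\xi<\alpha}$ be the family with code $S_\alpha$ if there is one, and the zero family otherwise.
\end{proof}

\begin{lem}\label{lem:club}
Let $K\sub 2^{\omega_1}$ be closed and let $(m_\xi)_{\xi<\omega_1}$ be a family in $M(K)$. Let $Z_\alpha$ be the closed sublattice generated by $\{m_\xi:\xi<\alpha\}$. For all $\alpha$ in a club, $m\mapsto m|\alpha$ is a lattice isometry from $Z_\alpha$ onto the closed sublattice of $M(\pi_\alpha(K))$ generated by $\{m_\xi|\alpha:\xi<\alpha\}$.
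\end{lem}
\begin{proof}
Each $m\in M(K)$ satisfies $\|m|\alpha\|=\|m\|$ for all large $\alpha<\omega_1$. Since $Z_\beta$ is separable, there is $f(\beta)<\omega_1$ such that $m\mapsto m|\alpha$ is isometric on $Z_\beta$ whenever $\alpha\ge f(\beta)$. Let $\alpha$ be a limit ordinal closed under $f$, and put $Rm:=m|\alpha$. Then $R$ is isometric on $\bigcup_{\beta<\alpha}Z_\beta$, which is norm-dense in $Z_\alpha$. For $m\in Z_\alpha$ we have $|Rm|\le R|m|$, and both sides have norm $\|m\|$, so they are equal. Thus $R$ is an isometric lattice homomorphism on $Z_\alpha$, and the assertion follows.
\end{proof}

\section{An extension which preserves cluster points}\label{section:step}

At a countable stage of the construction we will know the images of certain measures, but not the measures themselves. We therefore need a way of securing cluster points which works for all liftings at once.

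\begin{defi}\label{defi:preserve}
A \emph{test sequence} on a compact space $K$ is a sequence $(d_n)_{n\in\N}$ of pairwise singular elements of $M^+(K)$ such that $(\|d_n\|)_{n\in\N}$ converges. Given a test sequence and a continuous surjection $\pi:L\to K$, we say that
\begin{enumerate}
\item[(i)] $\tau\in M^+(L)$ is \emph{admissible} if $\pi(\tau)$ is a cluster point of $(d_n)_{n\in\N}$ and the restriction of $\tau$ to each fibre $\pi^{-1}(t)$ is a multiple, possibly zero, of a Dirac measure;
\item[(ii)] $\pi$ \emph{preserves} $(d_n)_{n\in\N}$ if, for each admissible $\tau$, each finite family $\PP$ of clopen subsets of $L$ and each $\eps>0$, there are infinitely many $n$ such that
$$
d_n(\pi^\sharp(P))>\tau(P)-\eps\quad\text{for all }P\in\PP.
$$
\end{enumerate}
\end{defi}

The identity map preserves every test sequence. If $\tau$ is admissible for $\pi\circ\rho$, then $\rho(\tau)$ is admissible for $\pi$. Observe also that $\|d_n\|\to\|\tau\|$ for every admissible $\tau$.

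\begin{lem}\label{lem:cluster}
Suppose that $\pi:L\to K$ preserves $(d_n)_{n\in\N}$, and let $d_n'\in M^+(L)$ be any liftings of the $d_n$. Then every admissible measure $\tau$ is a cluster point of $(d_n')_{n\in\N}$.
\end{lem}
\begin{proof}
Fix a partition $\PP$ of $L$ into $k$ clopen sets and $\eps>0$. For infinitely many $n$ we have
$$
d_n'(P)\ge d_n(\pi^\sharp(P))>\tau(P)-\eps\quad\text{for all }P\in\PP.
$$
Since $\|d_n'\|=\|d_n\|\to\|\tau\|$, all large enough such $n$ also satisfy $d_n'(P)<\tau(P)+k\eps$ for all $P\in\PP$.
\end{proof}

Let $p:L\times\{0,1\}\to L$ be the projection and put $r(x,j):=2j-1$. With a pair $V=(V_0,V_1)$ of disjoint open subsets of $L$ we associate the compact space
$$
L(V):=\{(x,j)\in L\times\{0,1\}:\ x\notin V_{1-j}\}.
$$
So the new coordinate equals $j$ over $V_j$, and it takes both values over the remaining points. In particular, the restriction $p_V:L(V)\to L$ of $p$ is onto.

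The whole construction rests on the next lemma.

\begin{lem}\label{lem:key}
Let $L$ be a metrizable compact space and let $I$ be a countable set. For each $i\in I$, let $\pi_i:L\to K_i$ be a continuous surjection which preserves a test sequence $(d^i_n)_{n\in\N}$ on $K_i$. Let $\mu_n\in M(L)$, $n\in\N$, be pairwise singular and of norm one. Then there is a pair $V$ of disjoint open subsets of $L$ such that:
\begin{enumerate}
\item[(i)] $\pi_i\circ p_V$ preserves $(d^i_n)_{n\in\N}$ for every $i\in I$;
\item[(ii)] $\limsup_n\int r\,d\mu_n'\ge\frac12$ whenever $\mu_n'\in M(L(V))$ are liftings of the $\mu_n$ with $\|\mu_n'\|\le1$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a cluster point $\lambda\in P(L)$ of $(|\mu_n|)_{n\in\N}$. A \emph{condition} is a pair $W=(W_0,W_1)$ of disjoint clopen subsets of $L$ with $\lambda(W_0\cup W_1)<\frac14$. A condition $W'$ \emph{extends} $W$ if $W_j\sub W_j'$ for $j=0,1$; then $L(W')\sub L(W)$. Given $W$, we write
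$$
H:=L\setminus(W_0\cup W_1),\qquad \eta:=\tfrac14-\lambda(W_0\cup W_1)>0.
$$

\smallskip
{\sc Step 1.} \emph{Given a condition $W$ and $n_0\in\N$, there are an extension $W'$, an index $n\ge n_0$ and clopen sets $C_j\sub W_j'$ such that $\mu_n(C_1)-\mu_n(C_0)>\frac34$.}

Since $H$ is clopen and $\lambda(H)>\frac34$, we have $|\mu_n|(H)>\frac34$ for infinitely many $n$. By Lemma~\ref{lem:thin}, we can choose such an $n\ge n_0$ and an open set $U$ carrying $\mu_n$ with $\lambda(U)<\eta$. As $|\mu_n|(U\cap H)>\frac34$, there are disjoint clopen sets $C_0,C_1\sub U\cap H$ with $\mu_n(C_1)-\mu_n(C_0)>\frac34$. Take $W_j':=W_j\cup C_j$.

\smallskip
{\sc Step 2.} Fix $i\in I$ and write $\pi$, $K$, $d_n$ for $\pi_i$, $K_i$, $d_n^i$. \emph{Let $W$ be a condition, and let $\tau\in M^+(L\times\{0,1\})$ be admissible for $\pi\circ p$ and carried by $L(W)$. Let $\PP$ be a clopen partition of $L$, let $n_0\in\N$, and let $q_{P,j}<\tau(P\times\{j\})$ for $P\in\PP$ and $j=0,1$. Then there are an extension $W'$ of $W$ and $n\ge n_0$ such that}
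\begin{equation}\label{eqn:goal}
d_n\big(\pi^\sharp(P\cap W_j')\big)>q_{P,j}\quad\text{for all }P\in\PP,\ j=0,1.
\end{equation}

Choose $\eps>0$ with $\tau(P\times\{j\})-4\eps>q_{P,j}$ for all $P$ and $j$. Put $\sigma:=\pi(p(\tau))$. We first isolate the large atoms of $\sigma$. The set $T:=\{t\in K:\sigma(\{t\})\ge\eps\}$ is finite. Over each $t\in T$ the measure $\tau$ is concentrated at a single point. Let $T_j$ consist of those $t\in T$ for which this point lies in $L\times\{j\}$. Choose disjoint clopen sets $O_j\supseteq T_j$ with $\sigma(O_j\setminus T_j)<\eps$. The clopen set $O:=K\setminus(O_0\cup O_1)$ misses $T$, so it has a partition into clopen sets $D_1,\dots,D_s$ with $\sigma(D_k)<\eps$. The sets
$$
A_j:=W_j\cup\big(H\cap\pi^{-1}(O_j)\big)\quad(j=0,1),\qquad B:=H\cap\pi^{-1}(O)
$$
form a clopen partition of $L$. Since $\tau$ is carried by $L(W)$, the choice of $O_j$ gives
\begin{equation}\label{eqn:wrong}
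\tau(A_j\times\{1-j\})\le\sigma(O_j\setminus T_j)<\eps\quad\text{for }j=0,1.
\end{equation}

The measure $p(\tau)$ is admissible for $\pi$. Hence there are infinitely many $n$ such that
\begin{equation}\label{eqn:lower}
d_n(\pi^\sharp(R))>p(\tau)(R)-\eps
\end{equation}
for each of the sets $R=P\cap A_0$, $P\cap A_1$, $P\cap B$ $(P\in\PP)$ and $R=\pi^{-1}(K\setminus D_k)$ $(k\le s)$. For the last ones, \eqref{eqn:lower} says that
$$
d_n(D_k)<\sigma(D_k)+\eps+\|d_n\|-\|\sigma\|.
$$
As $\|d_n\|\to\|\sigma\|$, we can fix $n\ge n_0$ which satisfies \eqref{eqn:lower} and
\begin{equation}\label{eqn:small}
d_n(D_k)<2\eps\quad\text{for all }k\le s.
\end{equation}
By Lemma~\ref{lem:thin}, we may also require that $d_n$ be carried by an open set $U\sub K$ with $\pi(\lambda)(U)<\eta$.

Fix $P\in\PP$ and put $a_j:=\tau((P\cap B)\times\{j\})$. The open set $G:=\pi^\sharp(P\cap B)$ is contained in $O$, and $d_n(G)>a_0+a_1-\eps$ by \eqref{eqn:lower}. Let $k\in\{0,\dots,s\}$ be the largest number for which
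$$
G_{P,0}:=G\cap(D_1\cup\dots\cup D_k)
$$
satisfies $d_n(G_{P,0})\le a_0$, and let $G_{P,1}:=G\setminus G_{P,0}$. Both sets are open, and
\begin{equation}\label{eqn:greedy}
d_n(G_{P,j})>a_j-2\eps\quad\text{for }j=0,1.
\end{equation}
Indeed, $d_n(G_{P,1})\ge d_n(G)-a_0>a_1-\eps$. For $j=0$, the inequality follows from \eqref{eqn:small} and the maximality of $k$ if $k<s$, and from $G_{P,0}=G$ if $k=s$.

The open sets
$$
E_{P,j}:=U\cap\big(\pi^\sharp(P\cap A_j)\cup G_{P,j}\big)\qquad(P\in\PP,\ j=0,1)
$$
are pairwise disjoint, and $\pi^{-1}(E_{P,j})\sub P\cap(A_j\cup B)\sub P\setminus W_{1-j}$. By \eqref{eqn:lower}, \eqref{eqn:greedy} and \eqref{eqn:wrong},
\begin{align*}
d_n(E_{P,j})&>\tau((P\cap A_j)\times\{j\})+\tau((P\cap B)\times\{j\})-3\eps\\
&>\tau(P\times\{j\})-4\eps>q_{P,j}.
\end{align*}
Choose clopen sets $C_{P,j}\sub E_{P,j}$ with $d_n(C_{P,j})>q_{P,j}$ and define
$$
W_j':=W_j\cup\bigcup_{P\in\PP}\pi^{-1}(C_{P,j}).
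$$
The sets $W_0'$ and $W_1'$ are clopen and disjoint. What we have added lies in $\pi^{-1}(U)$, whose $\lambda$-measure is less than $\eta$. So $W'$ is a condition. Finally, $C_{P,j}\sub\pi^\sharp(P\cap W_j')$, which gives \eqref{eqn:goal}.

\smallskip
{\sc Step 3.} Since $L$ has only countably many clopen sets, we can arrange in one sequence all numbers $n_0\in\N$ and all quadruples $(i,\PP,q,n_0)$, where $i\in I$, $\PP$ is a clopen partition of $L$, $q\in\mathbb{Q}^{\PP\times\{0,1\}}$ and $n_0\in\N$. Starting from $(\emptyset,\emptyset)$, we go through this list and extend the current condition $W$ as follows. At a number $n_0$ we apply Step~1. At a quadruple we apply Step~2 if some measure $\tau$ satisfies its hypotheses for $W$ and these data; otherwise we keep $W$. Let $V_j$ be the union of all the sets $W_j$ so obtained. Then $V_0$ and $V_1$ are disjoint open sets, and $L(V)\sub L(W)$ for every condition $W$ used.

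To prove (i), let $\tau\in M^+(L(V))$ be admissible for $\pi_i\circ p_V$. Let $\PP$ be a clopen partition of $L$ and let $\eps>0$. Choose rational numbers with
$$
\tau(P\times\{j\})-\eps<q_{P,j}<\tau(P\times\{j\}).
$$
For every $n_0$, the measure $\tau$ shows that Step~2 was applied at $(i,\PP,q,n_0)$. The small image of $Q_{P,j}:=(P\times\{j\})\cap L(V)$ under $p_V$ is $P\cap V_j$. So \eqref{eqn:goal} yields infinitely many $n$ with
$$
d_n^i\big((\pi_i\circ p_V)^\sharp(Q_{P,j})\big)>\tau(Q_{P,j})-\eps\quad\text{for all }P\in\PP,\ j=0,1.
$$
Given finitely many clopen subsets of $L(V)$, we can choose $\PP$ so that each of them is a union of sets $Q_{P,j}$. The small image of such a union contains the pairwise disjoint small images of its parts. Summing the inequalities above, with $\eps$ replaced by $\eps/(2|\PP|)$, we obtain (i).

As for (ii), Step~1 gives infinitely many $n$ for which there are clopen sets $C_j\sub V_j$ with $\mu_n(C_1)-\mu_n(C_0)>\frac34$. For such $n$, put $S:=p_V^{-1}(C_0\cup C_1)$. Then
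$$
\int_S r\,d\mu_n'=\mu_n(C_1)-\mu_n(C_0)>\tfrac34 .
$$
Hence $|\mu_n'|(L(V)\setminus S)<\frac14$, and so $\int r\,d\mu_n'>\frac12$.
\end{proof}

\section{A Grothendieck space with property ($\CC$)}\label{section:space}

We now iterate Lemma~\ref{lem:key} along $\omega_1$. The test sequences and the sequences to be destroyed are both supplied by Lemma~\ref{lem:guess}.

\begin{theo}\label{theo:main}
Under $\diamondsuit$, there is an infinite zero-dimensional compact space $K$ of weight at most $\aleph_1$ such that:
\begin{enumerate}
\item[(i)] $C(K)$ is a Grothendieck space;
\item[(ii)] $P(K)$ and $(B_{C(K)^*},w^*)$ have countable tightness;
\item[(iii)] $K$ is hereditarily separable.
\end{enumerate}
\end{theo}
\begin{proof}
Let $m_\xi^\alpha$ be the measures given by Lemma~\ref{lem:guess}. We define closed sets $K_\alpha\sub2^\alpha$ for $\omega\le\alpha\le\omega_1$, and two test sequences $(d_n^\alpha)_{n\in\N}$ and $(e_n^\alpha)_{n\in\N}$ on $K_\alpha$ for $\omega\le\alpha<\omega_1$. They will satisfy:
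\begin{enumerate}
\item[$(\star)$] if $\omega\le\alpha<\beta\le\omega_1$, then the restriction map $\pi_\alpha^\beta$ sends $K_\beta$ onto $K_\alpha$ and preserves $(d_n^\alpha)_{n\in\N}$ and $(e_n^\alpha)_{n\in\N}$.
\end{enumerate}

Let $K_\omega:=2^\omega$. At a limit ordinal $\beta>\omega$, let $K_\beta$ be the inverse limit of the previous spaces. The maps $\pi^\beta_\alpha$ are onto by compactness. Given $\alpha<\beta$ and finitely many clopen sets $P\sub K_\beta$, there is $\gamma\in[\alpha,\beta)$ such that each of them has the form $P=(\pi^\beta_\gamma)^{-1}(P')$ with $P'\sub K_\gamma$ clopen. Then $(\pi^\beta_\alpha)^\sharp(P)=(\pi^\gamma_\alpha)^\sharp(P')$. Since $\pi^\beta_\gamma$ takes admissible measures to admissible measures, $(\star)$ holds for $\beta$.

Suppose that $K_\alpha$ has been defined, with $\alpha<\omega_1$. We make three choices.
\begin{enumerate}
\item[(A)] Suppose that $m^\alpha_\xi\in P(K_\alpha)$ for all $\xi<\alpha$ and that $m_0^\alpha$ is in the closure of $\{m^\alpha_\xi:0<\xi<\alpha\}$. Let $Y_\alpha$ be the closed sublattice generated by $\{m^\alpha_\xi:\xi<\alpha\}$. By the metrizability of $P(K_\alpha)$ and Fact~\ref{fact:split}, we can choose ordinals $0<\xi_n<\alpha$, not necessarily distinct, and positive measures $u_n^\alpha,d_n^\alpha\in Y_\alpha$ such that
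$$
m^\alpha_{\xi_n}=u_n^\alpha+d_n^\alpha,\qquad w^*\text{-}\lim_n m^\alpha_{\xi_n}=m_0^\alpha,
$$
$(u_n^\alpha)_{n\in\N}$ converges weakly, and the $d_n^\alpha$ are pairwise singular. Then $(d_n^\alpha)_{n\in\N}$ is weak$^*$-convergent, so it is a test sequence. In all other cases, put $d_n^\alpha:=0$.
\item[(B)] If the $m_\xi^\alpha$, $\xi<\alpha$, are pairwise singular elements of $P(K_\alpha)$, let $(e_n^\alpha)_{n\in\N}$ enumerate them without repetitions. Otherwise, put $e_n^\alpha:=0$.
\item[(C)] If the $m_n^\alpha$, $n\in\N$, are pairwise singular norm-one elements of $M(K_\alpha)$, put $\mu_n^\alpha:=m_n^\alpha$. Otherwise, let the $\mu_n^\alpha$ be Dirac measures at distinct points of $K_\alpha$.
\end{enumerate}
Apply Lemma~\ref{lem:key} to $L=K_\alpha$, to $(\mu_n^\alpha)_{n\in\N}$, and to the maps $\pi^\alpha_\gamma$ for $\omega\le\gamma\le\alpha$, each taken once with $(d_n^\gamma)_{n\in\N}$ and once with $(e_n^\gamma)_{n\in\N}$. Here $\pi^\alpha_\alpha$ is the identity. With the resulting pair $V$, set
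$$
K_{\alpha+1}:=K_\alpha(V)\sub2^\alpha\times\{0,1\}=2^{\alpha+1}.
$$
Then $(\star)$ holds for $\beta=\alpha+1$, and the recursion is complete.

Let $K:=K_{\omega_1}$. It is infinite, because it maps onto $2^\omega$. From now on $\pi_\alpha$ denotes the surjection $K\to K_\alpha$. Given a family $(m_\xi)_{\xi<\omega_1}$ in $M(K)$, call an infinite ordinal $\alpha<\omega_1$ \emph{good} if $m_\xi|\alpha=m^\alpha_\xi$ for all $\xi<\alpha$ and the conclusion of Lemma~\ref{lem:club} holds at $\alpha$. By Lemmas~\ref{lem:guess} and~\ref{lem:club}, every club contains a good ordinal.

\smallskip
\emph{Proof of (i).} If $C(K)$ is not a Grothendieck space, then Lemma~\ref{lem:nonG} gives a weak$^*$-null sequence $(m_n)_{n\in\N}$ of pairwise singular norm-one measures on $K$. Put $m_\xi:=0$ for the remaining $\xi<\omega_1$, and take a good $\alpha$. The measures $m_n|\alpha=m_n^\alpha$ are pairwise singular and of norm one, so they are the $\mu_n^\alpha$ chosen in (C). Lemma~\ref{lem:key}(ii), applied to their liftings $m_n|(\alpha+1)$, gives
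$$
\limsup_{n}\int_K(2x(\alpha)-1)\,dm_n(x)\ge\tfrac12 .
$$
The integrand is continuous, so this is a contradiction.

\smallskip
\emph{Proof of (ii).} Let $A\sub P(K)$ and $\mu\in\overline{A}$. Since $P(K)$ has weight at most $\aleph_1$, there are $m_\xi\in A$, $0<\xi<\omega_1$, such that $\mu$ is in the closure of $\{m_\xi:0<\xi<\omega_1\}$. Put $m_0:=\mu$. All $\alpha$ in a suitable club have the following two properties:
\begin{enumerate}
\item[(a)] $\mu|\alpha$ is in the closure of $\{m_\xi|\alpha:0<\xi<\alpha\}$;
\item[(b)] the restriction of $\mu$ to each fibre of $\pi_\alpha$ is a multiple of a Dirac measure.
\end{enumerate}
For (a), assign to each finite family of cylinders and each $k\in\N$ an index $\xi>0$ such that $m_\xi$ and $\mu$ differ by less than $1/k$ on these cylinders. Then take $\alpha$ closed under this assignment, for cylinders depending on coordinates below $\alpha$. For (b), let $\mu_c$ be the atomless part of $\mu$. For each $k\in\N$, fix a finite clopen partition of $K$ into sets of $\mu_c$-measure less than $1/k$. If $\alpha$ is large enough, then all these sets depend on coordinates below $\alpha$, and $\pi_\alpha$ is one-to-one on the countable set of atoms of $\mu$. Each fibre of $\pi_\alpha$ is then $\mu_c$-null and contains at most one atom.

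Fix a good $\alpha$ satisfying (a) and (b). The hypotheses of (A) hold at $\alpha$; let $\xi_n$ be the ordinals chosen there. Let $u\ge0$ be the weak limit of $(u_n^\alpha)_{n\in\N}$. Then
$$
\sigma:=\mu|\alpha-u=w^*\text{-}\lim_n d_n^\alpha
$$
is a positive element of $Y_\alpha$. The map $m\mapsto m|\alpha$ is a lattice isometry from $Z_\alpha$ onto $Y_\alpha$. Let $u_n'$, $d_n'$, $u'$, $\tau\in Z_\alpha$ be the preimages of $u_n^\alpha$, $d_n^\alpha$, $u$, $\sigma$. They are positive, and
$$
m_{\xi_n}=u_n'+d_n',\qquad \mu=u'+\tau,\qquad u_n'\to u'\ \text{weakly}.
$$
Since $0\le\tau\le\mu$ and $\tau|\alpha=\sigma$, property (b) shows that $\tau$ is admissible for $\pi_\alpha$ and $(d_n^\alpha)_{n\in\N}$. By $(\star)$ and Lemma~\ref{lem:cluster}, $\tau$ is a cluster point of $(d_n')_{n\in\N}$. Therefore $\mu$ is a cluster point of the sequence $(m_{\xi_n})_{n\in\N}$, which lies in $A$. Thus $P(K)$ has countable tightness.

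The passage to the dual ball is standard (cf. \cite{fpr}). The map $(\nu,\nu',t)\mapsto t\nu-(1-t)\nu'$ sends $P(K)\times P(K)\times[0,1]$ continuously onto $B_{C(K)^*}$. Among compact spaces, countable tightness is stable under finite products (Malykhin \cite{mal}) and under continuous images.

\smallskip
\emph{Proof of (iii).} If $K$ has a non-separable subspace, then we can choose points $t_\alpha\in K$, $\alpha<\omega_1$, such that $t_\alpha\notin\overline{\{t_\xi:\xi<\alpha\}}$ for every $\alpha$. Put $m_\xi:=\delta_{t_\xi}$. For a cylinder $[s]$, let $N_s:=\{\xi<\omega_1:t_\xi\in[s]\}$. All $\alpha$ in a suitable club have the following property: whenever the domain of $s$ is contained in $\alpha$, either $N_s\sub\alpha$ or $N_s\cap\alpha$ is infinite. Fix a good $\alpha$ in this club.

The measures $m_\xi|\alpha$, $\xi<\alpha$, are pairwise singular, so they form the sequence $(e_n^\alpha)_{n\in\N}$ chosen in (B). If $t_\alpha\in[s]$ and the domain of $s$ is contained in $\alpha$, then $N_s\not\sub\alpha$, so $N_s\cap\alpha$ is infinite. Hence $\delta_{t_\alpha}|\alpha$ is a cluster point of $(e_n^\alpha)_{n\in\N}$, and $\delta_{t_\alpha}$ is admissible. By $(\star)$ and Lemma~\ref{lem:cluster}, $\delta_{t_\alpha}$ is in the closure of $\{\delta_{t_\xi}:\xi<\alpha\}$. This contradicts the choice of $t_\alpha$.
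\end{proof}

\begin{cor}\label{cor:main}
Under $\diamondsuit$, there is a non-reflexive Grothendieck space with property $(\CC)$. Its dual ball is not weak$^*$-convex block compact.
\end{cor}
\begin{proof}
Take $C(K)$, with $K$ as in Theorem~\ref{theo:main}. Countable tightness of the dual ball implies property ($\CC$). Let $(t_n)_{n\in\N}$ be a sequence of distinct points of $K$. Every convex block subsequence of $(\delta_{t_n})_{n\in\N}$ consists of pairwise singular probabilities, so it is equivalent to the usual basis of $\ell_1$. It is therefore not weakly convergent and, by the Grothendieck property, not weak$^*$-convergent.
\end{proof}

\section{Further remarks on the example}\label{section:remarks}

In this section compact spaces need not be zero-dimensional. We first show that the hypothesis of Theorem~\ref{theo:main} can be neither removed nor weakened to CH. We use two known results, the first from \cite{hlo} and the second due to Dow and Eisworth \cite{dow-eis}.

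\begin{fact}\label{fact:positive}
\begin{enumerate}
\item[(i)] Under \textup{MA$+\neg$CH}, every non-reflexive Grothendieck space has a quotient isomorphic to $\ell_\infty$.
\item[(ii)] It is consistent with \textup{ZFC$+$CH} that every compact space of countable tightness is sequential.
\end{enumerate}
\end{fact}

Recall also that $K$ has countable tightness whenever $C(K)$ has property ($\CC$) \cite{pol}. Indeed, if $t\in\overline{A}$, then $\delta_t$ is in the closed convex hull of $\{\delta_a:a\in A_0\}$ for some countable $A_0\sub A$, and this forces $t\in\overline{A_0}$. In particular, $\ell_\infty=C(\beta\N)$ fails ($\CC$). Since ($\CC$) passes to quotients, no space with this property has $\ell_\infty$ as a quotient.

\begin{cor}\label{cor:independence}
\begin{enumerate}
\item[(i)] The statement ``every Grothendieck space with property $(\CC)$ is reflexive'' is independent of \textup{ZFC}.
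\item[(ii)] The statement ``every Grothendieck space $C(K)$ with property $(\CC)$ is finite-dimensional'' is independent of \textup{ZFC$+$CH}.
\end{enumerate}
\end{cor}
\begin{proof}
Both statements fail under $\diamondsuit$, by Theorem~\ref{theo:main}, and $\diamondsuit$ implies CH. The first one holds under MA$+\neg$CH, by Fact~\ref{fact:positive}(i) and the preceding remarks. In a model as in Fact~\ref{fact:positive}(ii), let $K$ be an infinite compact space such that $C(K)$ has property ($\CC$). Then $K$ is sequential, so it contains a convergent sequence of distinct points $(t_n)_{n\in\N}$. The sequence $(\delta_{t_n})_{n\in\N}$ is weak$^*$-convergent but not weakly convergent.
\end{proof}

The space $K$ of Theorem~\ref{theo:main} has no non-trivial convergent sequences, and $C(K)$ has no quotient isomorphic to $\ell_\infty$. So it has the features of the examples of Fedorchuk and Talagrand quoted in the Introduction. The next observation shows that it also has those of the Koszmider-Silber example. Moreover, it shows that countable tightness of $P(K)$ cannot be improved to hereditary separability.

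\begin{pro}
Let $K$ be an infinite compact space such that $C(K)$ is a Grothendieck space. Then $K$ carries a Radon measure of uncountable Maharam type, and $P(K)$ has an uncountable discrete subspace.
\end{pro}
\begin{proof}
Haydon \cite{hay2} proved that the dual of every non-reflexive Grothendieck space contains an isometric copy of $L_1(\{0,1\}^{\omega_1})$. Hence $M(K)$ contains a weakly compact set which is not norm-separable. Every weakly compact subset of $M(K)$ lies in $L_1(\mu)$ for some $\mu\in P(K)$, which gives the first assertion.

Replace $\mu$ by its normalized restriction to a suitable Borel set. By Maharam's theorem, we may then find independent $\{-1,1\}$-valued functions $g_\xi$, $\xi<\omega_1$, of mean zero. Choose $f_\xi\in C(K)$ with $\int|f_\xi-g_\xi|\,d\mu<\frac14$, and put $\nu_\xi:=(1+g_\xi)\mu\in P(K)$. Then $\int f_\xi\,d\nu_\zeta>\frac12$ if and only if $\zeta=\xi$. So $\{\nu_\xi:\xi<\omega_1\}$ is discrete.
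\end{proof}

Two questions remain. We do not know whether CH yields a non-reflexive Grothendieck space with property ($\CC$) outside the class of $C(K)$-spaces. Nor do we know whether a non-reflexive Grothendieck space can be Lindel\"of in its weak topology.

\end{document}
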